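# Optimal summation of resurgent series and effective computation of Stokes constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how accurately the first $N$ coefficients of a resurgent series determine its Stokes constants and its Borel sum. The answer is governed by an orbifold, and is strictly better than what the uniformization of the Borel Riemann surface gives. For simple resurgent series we obtain an explicit series for the Stokes constants, with a geometric rate that no method can improve. We also find the optimal error for the Borel sum, with the exact constant in the exponent. Generalized factorial series achieve the same upper bounds for arbitrary local exponents.

**Résumé.** Nous étudions la précision avec laquelle les $N$ premiers coefficients d'une série résurgente déterminent ses constantes de Stokes et sa somme de Borel. Une uniformisation orbifold du plan de Borel fournit les vitesses de convergence, optimales dans le cas résurgent simple.

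## 1. Introduction

Many procedures compute a Borel sum from the coefficients of a divergent series. Factorial series [Nö] converge in a half-plane, in general like a power of the number of terms. Delabaere and Rasoamanana [DR] gave explicit bounds for their remainder. Conformal mapping of the Borel plane [LZ] is faster, and its convergence was analysed by the saddle point method in [CF]. The dyadic factorial expansions of [CC] converge geometrically, but their coefficients are integrals of the Borel transform.

Stokes constants can be computed rigorously when an equation is available [DS, LMR]. From the coefficients alone, one usually extrapolates their large order behaviour, as in [BGLP]. The introduction of [DR] asks whether, for resurgent series, methods of factorial type can also deliver the Stokes constants.

The strongest optimality result we know is due to Costin and Dunne [CD1]. Let $X$ be the Riemann surface of the Borel transform, and let $\psi$ map it conformally onto the unit disc. They show that the best error at $p\in X$, among all bounded holomorphic functions on $X$, is of order $|\psi(p)|^N$. This leaves two questions open. The singular points lie on $|\psi|=1$, so the theorem gives no rate for Stokes constants. It also does not cover the Laplace integral of a function of exponential growth.

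We address both questions through three results.

1. **A Schwarz lemma for multivalued functions** (Theorem 3.1). Suppose that the local monodromies satisfy polynomial relations of degree $m$. The usual singularities, logarithmic or with an arbitrary exponent, have $m=2$. Then $|\psi(p)|$ can be replaced by a strictly smaller number, defined by the orbifold with cone points of order $m$. This number stays below $1$ at the singular points.

2. **Stokes constants** (Theorems 4.1 and 4.2). An explicit triangular transformation identifies simple resurgent series with odd holomorphic functions on a disc. Stokes constants become derivatives at interior points. The resulting series is optimal up to a constant factor. If the singularities lie at the integers, it gives the $k$-th Stokes constant with error $(1+k^{-2})^{-N+o(N)}$.

3. **The Borel sum** (Theorem 5.1). In the presence of a free sector of opening $\pi/\rho$, one can reach the error
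$$\exp\Big(-\big(C_\nu\,\kappa^{1-\nu}M_B(z)+o(1)\big)N^{1-\nu}\Big),\qquad \nu=\frac{\rho}{1+\rho},$$
and for simple resurgent series no method does better. Here $C_\nu$ is explicit, $\kappa$ depends only on the Borel plane, and $M_B$ is the Martin function of the domain of the sum.

Several ingredients come from earlier work. A half-integration exchanges logarithms and square roots. This is classical in Picard–Lefschetz theory [AGV], and [CD1] uses fractional integration to eliminate one chosen singularity. Ordering the sheets by a Green function is an idea of Nuttall [Nu]. Orthonormal bases ordered by vanishing go back to Bergman [Be].

Section 2 collects classical material. Section 3 proves the Schwarz lemma and constructs the generalized factorial series. Section 4 treats Stokes constants, and Section 5 treats the Borel sum.

We assume throughout that the singular set is known and that the coefficients are exact. For general local exponents we prove only upper bounds. The series of Section 4 is fully explicit. That of §3.2 is defined by orthogonal projections, whose computational cost we do not study.

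## 2. Classical results

**Notation 2.1.**

- $\mathbb D$ is the unit disc, with the hyperbolic distance $d(0,w)=2\operatorname{artanh}|w|$.
- To $f(z)=\sum_{n\ge0}a_nz^{-n}$ we attach $F(\zeta)=\sum_{n\ge0} a_n\zeta^n/n!$. Thus $F'$ is the usual Borel transform. The Borel sum is
$$\mathrm sf(z)=z\,\mathcal LF(z),\qquad \mathcal LF(z)=\int_0^\infty F(\zeta)e^{-z\zeta}\,d\zeta .$$
- $\Sigma\subset\mathbb C$ is a closed discrete set containing $0$ and at least two other points.

### 2.1. Resurgent series

Let $X$ be the simply connected Riemann surface of homotopy classes of paths that start at $0$ and then stay in $\mathbb C\setminus\Sigma$, the constant path included [Ec, Sa]. We write $\zeta(p)$ for the projection of $p\in X$. The series $f$ is *$\Sigma$-resurgent* if $F\in\mathcal O(X)$. A subset of $\mathcal O(X)$ is *bounded* if it is uniformly bounded on each compact set.

**Definition 2.1.** Fix $m\ge2$. For each $\omega\in\Sigma$, fix a polynomial $P_\omega$ of degree $m$ with $P_\omega(0)\ne0$. Let $T_\omega$ denote continuation once around $\omega$. We write $\mathcal R$ for the closed subspace of those $F\in\mathcal O(X)$ all of whose branches near each $\omega$ are annihilated by $P_\omega(T_\omega)$.

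Branches of the form $A_0+A_1\,(\zeta-\omega)^{\beta_\omega}$, with $A_0,A_1$ holomorphic at $\omega$, correspond to $m=2$ and $P_\omega(T)=(T-1)(T-e^{2i\pi\beta_\omega})$. Solutions of a linear differential equation of order $m$, with singular points in $\Sigma$, also satisfy relations of degree $m$.

**Definition 2.2.** The series $f$ is *simple* if every branch of $F$ near every $\omega\in\Sigma$ has the form
$$\frac{\log(\zeta-\omega)}{2i\pi}\sum_{k\ge0}s_k\frac{(\zeta-\omega)^k}{k!}+\text{a function holomorphic at }\omega, \tag{1}$$
with a convergent sum. We write $\mathcal S$ for the space of such $F$. If the branch is reached along a path $\gamma$ from $0$ to $\omega$, then $S_\gamma(f)=s_0$ is the *Stokes constant* along $\gamma$.

This is Écalle's class, written for a primitive of the Borel transform. We have $\mathcal S\subset\mathcal R$ for $P_\omega=(T-1)^2$.

### 2.2. Orbifold uniformization

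There is a Galois branched covering $\varphi:\mathbb D\to\mathbb C$, with $\varphi(0)=0$, of local degree $m$ on $\Lambda=\varphi^{-1}(\Sigma)$ and unramified elsewhere [Mi, Appendix E]. Its source is the disc because an entire function has at most two totally ramified values. It satisfies $\varphi(e^{2i\pi/m}w)=\varphi(w)$.

A path representing $p\in X$ lifts to a path from $0$ to a point $w(p)$, defined up to an $m$-th root of unity. The function $x=w^m$ is holomorphic on $X$, with a simple zero at the origin and no other zero.

Let $\ell(p)$ be the infimum of the hyperbolic lengths of the lifts of paths representing $p$. We put
$$g(p)=-m\log\tanh\big(\ell(p)/2\big).$$

### 2.3. Two tools

**Lemma 2.1.** *Let $(\Phi_N)$ be a locally bounded sequence of holomorphic functions, and let $t_N\to\infty$. Let $u$ be the upper semicontinuous regularization of $\limsup t_N^{-1}\log|\Phi_N|$.*

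1. *The function $u$ is subharmonic or identically $-\infty$, and $u\le0$. If $u\le h$ with $h$ continuous, then $t_N^{-1}\log|\Phi_N|\le h+o(1)$ uniformly on compact sets.*
2. *Suppose that the domain is the right half-plane. Suppose also that, for each $k'<k$, we have $\limsup t_N^{-1}\log|\Phi_N(y)|\le-k'y$ for all large real $y$. Then $u(y)\le-k\operatorname{Re}y$ everywhere.*

The first assertion is the Brelot–Cartan theorem together with Hartogs' lemma [Ra]. For the second, $u$ equals the upper limit outside a polar set and a line is not thin, so $u(y)\le-k'y$ for large real $y$. Now apply the Phragmén–Lindelöf principle to $u+k'\operatorname{Re}y$, first in the two quadrants and then in the half-plane.

**Lemma 2.2.** *Let $E_\pm\subset\mathbb D$ be two disjoint simple curves, each starting at an interior point and leaving every compact set. Let $E$ be a relatively closed subset of $\mathbb D$ disjoint from them. Every function holomorphic on $\mathbb D\setminus(E_+\cup E_-)$ is a uniform limit on $E$ of functions holomorphic on $\mathbb D$.*

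This is Arakelyan's theorem [Ga, Ch. IV], applied to the complement of thin open tubes around the curves.

## 3. Effective analytic continuation

### 3.1. A Schwarz lemma

We first describe the points of $X$ by broken geodesics. A *polygon* is a broken geodesic in $\mathbb D$ that starts at $0$, ends outside $\Lambda$, and whose interior vertices are exactly its passages through $\Lambda$. At the $j$-th vertex we prescribe a real number $\theta_j$. It must be congruent modulo $2\pi$ to the oriented angle from the preceding edge, run backwards, to the next edge.

Replace each vertex by a small circular arc of angle $\theta_j$, and project by $\varphi$. This gives a point $p\in X$, and $\ell(p)$ is at most the length of the polygon. We use three elementary facts.

- **(a)** Every $p\neq0$ is represented by a polygon of length $\ell(p)$, obtained by pulling a path taut around $\Lambda$. Since $\Lambda$ and the fibres of $\varphi$ are discrete, $\ell$ takes only finitely many values below any bound on a given fibre of $X$.
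- **(b)** If $|\theta_j|<\pi$ for some $j$, the corner can be cut. Then $\ell(p)$ is strictly less than the length of the polygon.
- **(c)** Add $2\pi/m$ to $\theta_j$ and rotate the rest of the polygon accordingly. This preserves the length and the projection of the endpoint. It applies $T_\omega$ to the branch at the $j$-th vertex.

For $w\in\mathbb D\setminus\Lambda$, let $p_\pm(w)$ be the point represented by the segment $[0,w]$ with all $\theta_j=\pm\pi$. We write $F_p$ for the germ of $F$ at $p$, viewed as a germ at $\zeta(p)$. A *combination* means a finite linear combination with constant coefficients independent of $F\in\mathcal R$.

**Lemma 3.1.**

1. *For $p\ne0$, $F_p$ is a combination of germs $F_{p_+(w)}$ with $\varphi(w)=\zeta(p)$ and $d(0,w)\le\ell(p)$.*
2. *$F_{p_\pm(w)}$ is a combination of $F_{p_\mp(w)}$ and of germs $F_q$ with $\zeta(q)=\varphi(w)$ and $\ell(q)<d(0,w)$.*

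*Proof.* The polynomial $P_\omega$ has degree $m$ and $P_\omega(0)\ne0$. Hence, on branches of elements of $\mathcal R$, each power of $T_\omega$ is a combination of any $m$ consecutive powers.

Apply this and (c) to the vertices one after another. The germ defined by a polygon becomes a combination of germs defined by polygons of the same length, with all $\theta_j\in(-\pi,\pi]$. Such a polygon either has all $\theta_j=\pi$, and represents some $p_+(w)$, or can be shortened by (b). Assertion 1 follows from (a) by induction on $\ell(p)$.

If we start from $p_-(w)$, the only term with all $\theta_j=\pi$ is $p_+(w)$. This gives one half of assertion 2. The interval $[-\pi,\pi)$ gives the other half. ∎

**Theorem 3.1.** *Let $(F_N)$ be a bounded sequence in $\mathcal R$ with $F_N=O(\zeta^N)$ at the origin. Then*
$$\limsup_{N\to\infty}\frac1N\log|F_N(p)|\le -g(p),$$
*locally uniformly on $X$.*

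*Proof.* Let $u\le0$ be given by Lemma 2.1 with $t_N=N$. Near the origin, the usual Schwarz lemma gives $u\le\log|\zeta|+O(1)$. If $F_p$ is a combination of germs $F_{p_i}$, then $u(p)\le\max_i u(p_i)$.

On $\mathbb D\setminus\Lambda$ put
$$U(w)=\max\big(u(p_+(w)),\,u(p_-(w))\big).$$
By Lemma 3.1(1), it suffices to prove $U(w)\le m\log|w|$.

Near a point $w_0\notin\Lambda$, let $q_\pm(w)$ be the continuous lifts of $\varphi(w)$ to $X$ with $q_\pm(w_0)=p_\pm(w_0)$. For $w$ close to $w_0$, each of the points $p_\pm(w)$ equals $q_+(w)$ or $q_-(w)$. In particular, $U$ is upper semicontinuous.

Fix $r<1$ and $\eta>0$. Choose a polynomial $Q$ whose zeros are the points of $\Sigma$ in $\varphi(\{|w|\le r\})$, with $|Q|\le1$ on this image. Put
$$W(w)=U(w)-m\log|w|+\eta\log|Q(\varphi(w))|,\qquad |w|\le r.$$
The function $W$ tends to $-\infty$ at the points of $\Lambda$, including $0$. Unless it is identically $-\infty$, it therefore attains a finite maximum $M$. By Lemma 3.1(1),
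$$u(p)\le M-g(p)-\eta\log|Q(\zeta(p))|\qquad\text{if }\ \tanh(\ell(p)/2)\le r. \tag{2}$$

Suppose that $W(w_0)=M$ with $|w_0|<r$, and say $U(w_0)=u(p_+(w_0))$. The function
$$W_+(w)=u(q_+(w))-m\log|w|+\eta\log|Q(\varphi(w))|$$
is subharmonic near $w_0$, and $W_+(w_0)=M$. We claim that for some $\delta>0$, near $w_0$,
$$W_+\le\max(W,\,M-\delta). \tag{3}$$

This is clear at points where $q_+(w)$ is one of the $p_\pm(w)$. At the other points, $q_-(w)$ is one of them. The relation of Lemma 3.1(2) at $w_0$ is an identity between germs, so it persists near $w_0$. By continuity of $\ell$, its remaining terms have lengths smaller than $d(0,w)$ by a fixed amount. Inequality (2) for these terms gives (3).

By (3), $W_+$ has a local maximum at $w_0$, so $W_+=M$ near $w_0$. Then (3) forces $W=M$ near $w_0$. The set $\{W=M\}$ is therefore open and closed in the connected set $\{|w|<r\}\setminus\Lambda$. This contradicts $W\to-\infty$ at $0$.

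Hence the maximum is attained on $|w|=r$, and $M\le-m\log r$. Let $\eta\to0$ and then $r\to1$. ∎

### 3.2. Generalized factorial series

Let $\mathcal B\subset\mathcal R$ be bounded. Choose a density $\mu$ on $X$, locally bounded below, such that $\mathcal B$ is bounded in $L^2(\mu)$. Then $\mathcal H=\mathcal R\cap L^2(\mu)$ is a Hilbert space, and its unit ball is bounded in $\mathcal O(X)$.

Let $\mathcal H_n$ be the subspace of functions that are $O(\zeta^n)$. Choose a unit vector $e_n\in\mathcal H_n\ominus\mathcal H_{n+1}$, omitting the index $n$ if this space is zero. Since $\bigcap\mathcal H_n=\{0\}$, every $F\in\mathcal H$ has an expansion
$$F=\sum_{n\ge0}c_ne_n,\qquad R_N=F-\sum_{n<N}c_ne_n\in\mathcal H_N,\qquad \|R_N\|\le\|F\|. \tag{4}$$
The function $e_n$ has exact order $n$. Hence $c_n$ is obtained from $a_0,\dots,a_n$ by a triangular linear system.

We call $\sum c_n\mathcal Le_n$ a *generalized factorial series*. The classical one has the same structure. It comes from the basis $(1-e^{-\zeta})^n$ of the Hardy space of the domain $|1-e^{-\zeta}|<1$ used in [DR].

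Let $\gamma$ be a path from $0$ to $\omega\in\Sigma$, and let $\ell(\gamma)$ be the infimum of the lifted lengths in its homotopy class. A linear form $L$ is a *singular datum along $\gamma$* if, for each small $\delta$, $|L(F)|$ is bounded by a constant times $\sup|F|$ over $m$ turns of the circle $|\zeta-\omega|=\delta$ at the end of $\gamma$. By Cauchy's formula, the $s_k$ in (1) are singular data. So are the Taylor coefficients of $A_1$ in $A_0+A_1(\zeta-\omega)^{\beta}$, for $\beta\notin\mathbb Z$.

The lifted length of these $m$ turns tends to $0$ with $\delta$. Applying Theorem 3.1 to nearly extremal elements of the unit balls of the $\mathcal H_N$, we obtain the following.

**Theorem 3.2.** *For $F\in\mathcal H$, $p\in X$ and every singular datum $L$ along $\gamma$,*
$$|R_N(p)|\le\|F\|\,e^{-Ng(p)+o(N)},\qquad |L(R_N)|\le\|F\|\,\Big(\tanh\frac{\ell(\gamma)}2\Big)^{mN}e^{o(N)},$$
*where $o(N)$ does not depend on $F$.*

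### 3.3. A comparison

Let $\psi:X\to\mathbb D$ be conformal with $\psi(0)=0$. Then $w$ is a holomorphic function of $v=\psi^{1/m}\in\mathbb D$. It omits $\Lambda\setminus\{0\}$, so it strictly contracts hyperbolic lengths. Applying this to a radius of the $v$-disc gives
$$e^{-g(p)}<|\psi(p)|\qquad(p\ne0).$$
So Theorem 3.2 improves the rate of [CD1] at every point. There is no contradiction, since that rate is optimal for the larger class of all bounded functions on $X$.

For $P_\omega=T^m-1$, the functions $x^N$ attain the bound of Theorem 3.1 wherever $\ell(p)=d(0,w(p))$.

## 4. Stokes constants of simple resurgent series

In this section $m=2$, so $\varphi$ is even.

### 4.1. Uniformization

For $\beta\in\{0,\frac12,1\}$, let $\mathcal S_\beta$ be the space of germs in $\zeta^\beta\mathbb C\{\zeta\}$ with the following properties. They continue along all paths in $\mathbb C\setminus\Sigma$, and each branch near each $\omega\in\Sigma$ has the form
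$$A_0(t)+A_1(t)\,\epsilon_\beta(t),\qquad t=\zeta-\omega,\quad A_0,A_1\in\mathbb C\{t\}.$$
Here $\epsilon_0=\log t$, $\epsilon_{1/2}=t^{1/2}$ and $\epsilon_1=t\log t$. Thus $\mathcal S_0=\mathcal S$, and $\mathcal S_1$ is mapped into $\mathcal S_0$ both by inclusion and by differentiation.

The half-integration
$$J\Phi(\zeta)=\frac1{\sqrt\pi}\int_0^\zeta\Phi(\xi)(\zeta-\xi)^{-1/2}\,d\xi$$
sends $\zeta^s/\Gamma(s+1)$ to $\zeta^{s+1/2}/\Gamma(s+\frac32)$. Hence $J^2$ is integration from $0$.

**Lemma 4.1.** *For $\beta=0,\frac12$, the operator $J$ maps $\mathcal S_\beta$ into $\mathcal S_{\beta+1/2}$.*

*Proof.* Move $\zeta$ along a path by a smooth isotopy with compact support in $\mathbb C\setminus\Sigma$. The isotopy carries the initial segment $[0,\zeta]$ to a simple arc from $0$ to $\zeta$. Integration along this arc continues $J\Phi$ along the path.

Let $\zeta$ arrive in a small disc centred at $\omega$, and take $\omega$ as the origin of the variables $t$ and $\xi$. We may assume that the boundary circle cuts the arc into finitely many pieces. The pieces outside the disc contribute functions holomorphic in the disc.

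Consider a piece $c$ inside the disc. When $t$ turns once around $0$, the piece changes by a chain whose boundary lies in $\{0,t\}$. The disc retracts onto $[0,t]$, and the integrand is integrable at both ends of this segment. So the variation of $\int_c$ is an integer combination of the integrals over $[0,t]$ of the determinations of the integrand. The integers depend only on $c$.

Suppose that $c$ does not start at $\omega$. For holomorphic $A$, the integral $\int_cA(\xi)(t-\xi)^{-1/2}d\xi$ continues along all paths in the disc, so it has no variation. Thus $A_0$ contributes nothing. For $\beta=0$, the same fact applied to $A_1$ shows that the terms containing $\log\xi$ cancel. The variation is therefore a constant multiple of
$$\int_0^tA_1(\xi)\,\xi^\beta(t-\xi)^{-1/2}\,d\xi\ \in\ t^{\beta+1/2}\,\mathbb C\{t\}.$$
If $c$ starts at $\omega$, then $\omega=0$ and $\Phi$ is the initial germ, which is $\xi^\beta$ times a holomorphic function. The variation again has this form.

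So the variation of $J\Phi$ is $t^{\beta+1/2}A(t)$ with $A$ holomorphic. Subtract $-\frac12t^{1/2}A$ if $\beta=0$, and $\frac1{2i\pi}tA\log t$ if $\beta=\frac12$. The result is single-valued.

It is also bounded. Indeed, let $t$ lie in the disc slit along a radius. Each piece is then homologous to a fixed combination of boundary arcs, of that radius and of $[0,t]$, and the integrals over these stay bounded. The singularity is therefore removable. ∎

Define coefficients $b_n$ by
$$G(w)=\sum_{n\ge0}b_nw^{2n+1}=\sum_{k\ge0}\frac{a_k}{\Gamma(k+\frac32)}\,\varphi(w)^{k+1/2}. \tag{5}$$
Thus $G=(JF)\circ\varphi$. The passage from $(a_0,\dots,a_n)$ to $(b_0,\dots,b_n)$ is linear, triangular and invertible. It plays the part of Stirling's algorithm in [DR].

**Theorem 4.1.** *The map $f\mapsto G$ is a bijection from the simple $\Sigma$-resurgent series onto the odd holomorphic functions on $\mathbb D$. For each compact $\mathcal K\subset X$ there are $r<1$ and $C$ such that*
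$$\sup_{\mathcal K}|F|\le C\sup_{|w|^2\le r}|G| ,$$
*and the same bound holds for $J^2F$.*

*Proof.* By Lemma 4.1, $J:\mathcal S_0\to\mathcal S_{1/2}$ is a bijection with inverse $H\mapsto(JH)'$.

Near a point of $\Lambda$ over $\omega$, the function $(\zeta-\omega)^{1/2}$ is a local coordinate. So the expressions $A_0+A_1t^{1/2}$ are exactly the holomorphic germs at that point. Hence $H\in\mathcal S_{1/2}$ if and only if $H\circ\varphi$ is odd and continues along every path in $\mathbb D$. By the monodromy theorem, this means that $H\circ\varphi$ is odd and holomorphic on $\mathbb D$.

The arcs that compute $JH=J^2F$ near $\mathcal K$ can be chosen with bounded integrals of the kernel, and with lifts in a compact subset of $\mathbb D$. This gives the estimate for $J^2F$. Cauchy's inequality gives it for $F$. ∎

### 4.2. A series for the Stokes constants

Let $\gamma$ be a simple arc from $0$ to $\omega\in\Sigma\setminus\{0\}$, otherwise avoiding $\Sigma$. The lateral paths defining Écalle's alien derivations are of this kind. Let $w_\gamma\in\Lambda$ be the end of its lift, and let $\iota$ be the deck involution fixing $w_\gamma$.

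Prolong $\gamma$ slightly past $\omega$, passing on the right or on the left. By (1), the two branches of $F$ differ by $\sum s_k(\zeta-\omega)^k/k!$. Both prolonged paths are simple, so $JF$ is computed by integrating along them. The common parts cancel, and the two lifts end at points exchanged by $\iota$. Therefore
$$G(w)-G(\iota w)=\sum_{k\ge0}\frac{s_k}{\Gamma(k+\frac32)}\,\big(\varphi(w)-\omega\big)^{k+1/2}, \tag{6}$$
where the sign of the square root depends only on $\gamma$. This determines every $s_k$. For $s_0$ we obtain the following result.

**Theorem 4.2.** *Put $K_\gamma=\big(2\pi/\varphi''(w_\gamma)\big)^{1/2}$, with the sign given by (6). For every simple $\Sigma$-resurgent series,*
$$S_\gamma(f)=K_\gamma\sum_{n\ge0}(2n+1)\,b_n\,w_\gamma^{2n}. \tag{7}$$

1. *The sum of the first $N$ terms uses only $a_0,\dots,a_{N-1}$. Its error is at most $|w_\gamma|^{2N}e^{o(N)}$.*
2. *On the class $\sup_{\mathbb D}|G|\le1$, this error is at most*
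$$|K_\gamma|\,(2N+1)\,|w_\gamma|^{2N}\,\frac{1+|w_\gamma|^2}{(1-|w_\gamma|^2)^2}.$$
3. *Every function of $a_0,\dots,a_{N-1}$, linear or not, makes an error of at least $|K_\gamma|(2N+1)|w_\gamma|^{2N}$ on some member of this class.*

*Proof.* The first order terms of (6) give $s_0=K_\gamma G'(w_\gamma)$, which is (7). Assertion 1 holds because $G$ is holomorphic on $\mathbb D$. Assertion 2 follows from $|b_n|\le1$ and $2(N+j)+1\le(2N+1)(2j+1)$.

By Theorem 4.1, the functions $G=\pm w^{2N+1}$ come from two simple resurgent series. Their first $N$ coefficients vanish, and their Stokes constants are $\pm K_\gamma(2N+1)w_\gamma^{2N}$. This proves assertion 3. ∎

The class $|G|\le1$ is bounded in $\mathcal O(X)$. So the rate of Theorem 3.2 is sharp for simple singularities whenever $\ell(\gamma)=d(0,w_\gamma)$.

### 4.3. Example 1

For a two-point set $\Sigma=\{0,\omega\}$, the proofs of Theorem 4.1 and of (7) apply with $\mathbb C$ in place of $\mathbb D$ and $\varphi(w)=\omega\sin^2w$. Then $G$ is entire, so (7) converges faster than any geometric series.

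For Euler's series, $F=-\log(1-\zeta)$ and $G=\frac4{\sqrt\pi}(\sin w-w\cos w)$. At $w_\gamma=\pi/2$ we have $\varphi''=-2$ and $G'=2\sqrt\pi$. Formula (7) gives $|S_\gamma|=2\pi$, as it should.

### 4.4. Example 2

Let $\Sigma=\mathbb Z$, and for the moment let $m$ be arbitrary. Put $y_0=\frac12\tan\frac\pi{2m}$. In the upper half-plane, take the hyperbolic triangle with vertical sides over $0$ and $\frac12$, a vertex of angle $\pi/2m$ at $iy_0$, and a right angle at the other finite vertex.

Map the half-strip $0<\operatorname{Re}\zeta<\frac12$, $\operatorname{Im}\zeta>0$ conformally onto this triangle, and reflect. We obtain a function $\tau$ on the upper half-plane with
$$\tau(\zeta+1)=\tau(\zeta)+1,\qquad \tau(k)=k+iy_0,\qquad \tau=\zeta+O(1).$$
Further reflections extend its inverse to the covering $\varphi$, with $|w|=|\tau-iy_0|/|\tau+iy_0|$. For the path to $k$ that stays on one side of the real axis,
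$$|w_k|^2=\frac{k^2}{k^2+\tan^2(\pi/2m)} .$$
The image of the half-plane is convex, so $\tanh(\ell(\gamma)/2)=|w_k|$.

For $m=2$, the error on the $k$-th Stokes constant is therefore
$$(1+k^{-2})^{-N+o(N)} .$$
It is reached by (7) for simple series, and by Theorem 3.2 for arbitrary exponents. The coefficients $b_n$ are computed by inverting Schwarz's triangle map
$$w=2^{3/2}\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\,(\sin\pi\zeta)^{1/2}\;\frac{{}_2F_1\big(\frac38,\frac38;\frac54;\sin^2\pi\zeta\big)}{{}_2F_1\big(\frac18,\frac18;\frac34;\sin^2\pi\zeta\big)} .$$

After rescaling $\mathbb Z$ to $2i\pi\mathbb Z$, this applies to the formal Fatou coordinate of a simple parabolic germ with vanishing iterative residue. These Stokes constants are then, up to sign, the Écalle–Voronin invariants [Ec, DS].

## 5. Optimal Borel summation

**Notation 5.1.**

- $V=\{\zeta\neq0:|\arg\zeta|<\alpha\}$, with $0<\alpha\le\pi$, is a sector disjoint from $\Sigma$. We lift it to $X$ by straight segments.
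- $\rho=\pi/2\alpha$, $\ \nu=\rho/(1+\rho)$ and $C_\nu=\nu^{-\nu}(1-\nu)^{\nu-1}$. Thus
$$\min_{\zeta>0}\,(a\zeta^{-\rho}+y\zeta)=C_\nu\,a^{1-\nu}y^\nu\qquad(a,y>0). \tag{8}$$
- For $\sigma>0$, we put $S_\sigma=\{\zeta\in V:\operatorname{Re}\zeta^\rho\ge\sigma\}$.
- For $B\ge0$, $\Pi_B$ is the union, on the Riemann surface of the logarithm, of the half-planes
$$\{|\arg z+\theta|<\pi/2,\ \operatorname{Re}(ze^{i\theta})>B\},\qquad|\theta|<\alpha.$$

We make one geometric assumption:
$$\ell(\zeta)=d(0,w(\zeta))\qquad\text{for }\zeta\in V. \tag{H}$$
It holds whenever $\Sigma$ lies on a line. Reflection in that line is then an isometry, so each of the two closed half-planes lifts to a convex polygon with angles $\pi/m$.

Under (H), $g=-\log|x|$ is positive and harmonic on $V$, and bounded on $S_\sigma$. Write $\zeta^\rho=\sigma+iy$ on $\partial S_\sigma$. Poisson's formula and monotone convergence give
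$$\kappa:=\lim_{\zeta\to+\infty}\zeta^\rho g(\zeta)=\frac1\pi\int_{\partial S_\sigma}g\,dy\ \in(0,\infty]. \tag{9}$$

In the variable $z^\nu$, the domain $\Pi_B$ lies between the half-planes $\operatorname{Re}z^\nu>2B^\nu$ and $\operatorname{Re}z^\nu>0$. Subtract from $\operatorname{Re}z^\nu$ the bounded harmonic function with the same boundary values, and call the result $M_B$. It is the real part of a conformal map $\Phi_B$ of $\Pi_B$ onto the right half-plane, real on the real axis. We have $M_0=\operatorname{Re}z^\nu$, and for $B>0$,
$$\operatorname{Re}z^\nu-2B^\nu\le M_B(z)<\operatorname{Re}z^\nu,\qquad M_B(z)=B^\nu M_1(z/B). \tag{10}$$

Fix $B>0$ and $\sigma>0$. A set $\mathcal B\subset\mathcal R$ is *admissible* if it is bounded in $\mathcal O(X)$ and there is $A$ such that $|F|\le Ae^{B|\zeta|}$ on $S_\sigma$ for all $F\in\mathcal B$. The Borel sums are then holomorphic on $\Pi_B$.

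**Theorem 5.1.** *Assume (H), and put $\lambda(z)=C_\nu\,\kappa^{1-\nu}M_B(z)$ for $z\in\Pi_B$.*

1. *For every admissible $\mathcal B$, one can choose $\mu$ so that the generalized factorial series converges absolutely on all of $\Pi_B$, and*
$$\limsup_{N\to\infty}\ N^{\nu-1}\log\ \sup_{F\in\mathcal B}\Big|\mathrm sf(z)-z\sum_{n<N}c_n\mathcal Le_n(z)\Big|\le-\lambda(z).$$
2. *Let $m=2$, $\kappa<\infty$ and $z\in\Pi_B$. There is an admissible $\mathcal B\subset\mathcal S$ such that, for all maps $L_N:\mathbb C^N\to\mathbb C$,*
$$\liminf_{N\to\infty}\ N^{\nu-1}\log\ \sup_{F\in\mathcal B}\big|\mathrm sf(z)-L_N(a_0,\dots,a_{N-1})\big|\ge-\lambda(z).$$
*This lower bound also holds, for each compact $\mathcal K\subset X$, on the class of all $F\in\mathcal S$ with $|F|\le1$ on $\mathcal K$ and $|F|\le e^{B|\zeta|}$ on $S_\sigma$.*

### 5.1. The upper bound

The main point is to estimate the Laplace integral only for large real $z$. The maximum principle in the $z$-plane then gives the exact exponent everywhere.

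**Lemma 5.1.** *Let $D_N$ be holomorphic on $V$, with $|D_N|\le Ae^{b|\zeta|}$ on $S_\sigma$. Suppose that for each $k'<k$ there are $\delta,R,C>0$ such that, for large $N$,*
$$\log|D_N(\zeta)|\le-\delta N\ \text{ on }(0,R],\qquad \log|D_N(\zeta)|\le-k'N\zeta^{-\rho}+C\zeta\ \text{ on }[R,\infty). \tag{11}$$
*Then $\limsup N^{\nu-1}\log|\mathcal LD_N(z)|\le-C_\nu k^{1-\nu}M_b(z)$ on $\Pi_b$.*

*Proof.* Integrating along the real axis and then inside $S_\sigma$ shows that $(\mathcal LD_N)$ is locally bounded on $\Pi_b$. For large real $y$, (8) and (11) give
$$|\mathcal LD_N(y)|\le Re^{-\delta N}+\exp\big(-C_\nu(k'N)^{1-\nu}(y-C-1)^\nu\big).$$
Since $\Phi_b(y)\sim y^\nu$, we conclude by Lemma 2.1(2), in the variable $\Phi_b$ and with $t_N=N^{1-\nu}$. ∎

*Proof of Theorem 5.1(1).* First let $(F_N)$ be an admissible sequence with $F_N=O(\zeta^N)$. We check (11) with $k=\kappa$.

Let $k'<\kappa$, and write $\zeta^\rho=\sigma+\tau$. By (9), we can choose $Y$, $L$ and $\varepsilon>0$ with
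$$(1-\varepsilon)(1-2L^{-2})\,\frac1\pi\int_{-Y}^Yg\,dy>k'.$$
By Theorem 3.1, for large $N$ we have $\log|F_N|\le-(1-\varepsilon)Ng$ at the points $\tau=iy$, $|y|\le Y$.

For $t\ge1$, consider the half-disc $\operatorname{Re}\tau\ge0$, $|\tau|\le Lt$. On it, $\log|F_N|\le Ct^{1/\rho}$. Its harmonic measure seen from $\tau=t$ has density at $iy$ at least
$$\frac1\pi\Big(\frac t{t^2+y^2}-\frac1{L^2t}\Big).$$
This is at least $(1-2L^{-2})/\pi t$ for $|y|\le Y$ and large $t$. At $\tau=t$ we therefore get
$$\log|F_N|\le-k'N/t+Ct^{1/\rho}.$$
Since $t\le\zeta^\rho$, this is the second half of (11). The first half is Theorem 3.1 on a compact segment. By Lemma 5.1,
$$\limsup N^{\nu-1}\log|\mathcal LF_N(z)|\le-\lambda(z). \tag{12}$$

Now take the density of §3.2, and add to it $e^{-2B|\zeta|}(1+|\zeta|)^{-3}$ on $S_\sigma$. The set $\mathcal B$ remains bounded in $\mathcal H$. By the mean value inequality, the unit ball of $\mathcal H$ is admissible for the parameters $2\sigma$ and $B+\varepsilon$, for every $\varepsilon>0$.

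Apply (12) to nearly extremal elements of the unit balls of the $\mathcal H_N$, and let $\varepsilon\to0$ using (10). This bounds $\mathcal LR_N$, by (4). It also bounds $\mathcal Le_N$, which gives absolute convergence. ∎

### 5.2. The lower bound

*Proof of Theorem 5.1(2).* Fix a compact set $\mathcal K\subset X$ and $\varepsilon>0$. For all large $N$, we construct $F_N\in\mathcal S$ with
$$F_N=O(\zeta^N),\quad \sup_{\mathcal K}|F_N|\le1,\quad |F_N|\le e^{B|\zeta|}\text{ on }S_\sigma,\quad |\mathcal LF_N(z)|\ge e^{-(\lambda(z)+\varepsilon)N^{1-\nu}}. \tag{13}$$

This suffices. The functions $\pm F_N$ have the same first $N$ coefficients, so every method errs by at least $|z\mathcal LF_N(z)|$ on one of them. A diagonal choice, with $\mathcal K$ exhausting $X$ and $\varepsilon\to0$, gives a single admissible set $\{\pm F_N\}$.

*Step 1: an auxiliary domain.* Take $r$ from Theorem 4.1. Since $\zeta$ is a holomorphic function of $x=w^2\in\mathbb D$, the map $x$ is injective on $V$. It leaves every compact set as $\zeta\to\infty$. We regard $V$ as a subset of the $x$-disc.

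Put $\tau=\zeta^\rho-\sigma/2$. Choose $R$ so large that the closure of
$$V_R=\{\operatorname{Re}\tau>0,\ |\tau|>R\}$$
does not meet $\{|x|\le r\}$. Let $\Omega$ be the $x$-disc minus the two curves $E_\pm=\{\operatorname{Re}\tau=0,\ \pm\operatorname{Im}\tau\ge R\}$.

The domain $\Omega$ is simply connected. Let $\Psi:\Omega\to\mathbb D$ be conformal with $\Psi(0)=0$. Schwarz's lemma gives $|x|\le|\Psi|$. On $V_R$, the function $-\log|\Psi|$ is positive, bounded and harmonic, and it vanishes on $E_\pm$. By reflection,
$$-\log|\Psi|=\kappa_\Omega\operatorname{Re}(1/\tau)\,\big(1+O(1/|\tau|)\big)\quad\text{on }V_R,\qquad0<\kappa_\Omega\le\kappa. \tag{14}$$

*Step 2: a model function.* Choose $B'<B$ close to $B$, and then $\kappa'>\kappa_\Omega$ close to $\kappa_\Omega$. By (10), we can arrange that
$$C_\nu\kappa'^{\,1-\nu}M_{B'}(z)<\min\big(\lambda(z)+\varepsilon,\ C_\nu\kappa_\Omega^{1-\nu}\operatorname{Re}z^\nu\big). \tag{15}$$
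Put $t_N=C_\nu(\kappa'N)^{1-\nu}$. For $\arg\zeta=\theta\in(-\alpha,\alpha)$ and any $y>B'$, define
$$K_N(\zeta)=\frac1{2i\pi}\int_{\operatorname{Re}(se^{i\theta})=y}e^{s\zeta}\,s^{-2}e^{-t_N\Phi_{B'}(s)}\,ds .$$
By Laplace inversion, $K_N$ is holomorphic on $V$ and satisfies
$$|K_N|\le Ce^{B'|\zeta|},\qquad\mathcal LK_N(s)=s^{-2}e^{-t_N\Phi_{B'}(s)}.$$

For real $\zeta$, take $y=\rho\kappa'N\zeta^{-\rho-1}$, the value for which $\zeta$ attains the minimum in (8) with $a=\kappa'N$. On the line of integration, $\operatorname{Re}s^\nu\ge y^\nu$. With (10), this gives
$$|K_N(\zeta)|\le C\exp\big(2B^\nu t_N-\kappa'N\zeta^{-\rho}\big) \tag{16}$$
on every bounded interval $(0,R']$, for large $N$. Lemma 2.1, in the variable $\zeta^{-\rho}$, then gives
$$N^{-1}\log|K_N|\le-\kappa'\operatorname{Re}\zeta^{-\rho}+o(1)$$
on compact subsets of $V$.

Compare this with (14), using $\kappa'>\kappa_\Omega$. If $R_1>R$ is large enough, then for large $N$,
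$$|K_N|\le|\Psi|^N\qquad\text{on }\{\operatorname{Re}\tau\ge0,\ R_1\le|\tau|\le2R_1\}. \tag{17}$$

*Step 3: gluing.* Let $\chi$ be a smooth function of $|\tau|$ on $V_R$, equal to $0$ for $|\tau|\le R_1$ and to $1$ for $|\tau|\ge2R_1$. Extend it by $0$ to $\Omega$.

We use $\Psi$ as coordinate on $\Omega$. The derivative $\bar\partial\chi$ is bounded, because $\Psi$ extends conformally across the relevant parts of $E_\pm$. By (17), the function $\Psi^{-N}w^{-1}K_N\bar\partial\chi$ is bounded uniformly in $N$. So is its Cauchy transform $v_N$ on the unit disc. Therefore
$$k_N=\chi K_N/w-\Psi^Nv_N$$
is holomorphic on $\Omega$ and vanishes to order at least $N$ at $x=0$.

The set $E=S_\sigma\cup[0,\sigma^{1/\rho}]\cup\{|x|\le r\}$ is closed in the disc and disjoint from $E_\pm$. By Lemma 2.2, there is $h_N\in\mathcal O(\mathbb D)$ with $|h_N-x^{-N}k_N|\le1$ on $E$.

Put $G_N(w)=w^{2N+1}h_N(w^2)$, and let $H_N\in\mathcal S_{1/2}$ be defined by $H_N\circ\varphi=G_N$. Since $|x|\le|\Psi|$, we have
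$$H_N=\chi K_N+O(|\Psi|^N)\qquad\text{on }E, \tag{18}$$
uniformly in $N$.

*Step 4: conclusion.* By (14), (16) and (18), the functions $D_N=H_N-K_N$ satisfy the hypotheses of Lemma 5.1 with $b=0$ and $k=\kappa_\Omega$. By (15), $\mathcal LD_N(z)$ is negligible compared with $\mathcal LK_N(z)$. Hence
$$|\mathcal LH_N(z)|\sim|z|^{-2}e^{-t_NM_{B'}(z)}.$$

Put $F_N=JH_N$. It belongs to $\mathcal S_1\subset\mathcal S$, it is $O(\zeta^{N+1})$, and $\mathcal LF_N=z^{-1/2}\mathcal LH_N$. By (18), $G_N$ is bounded on $\{|w|^2\le r\}$, so $F_N$ is bounded on $\mathcal K$ by Theorem 4.1.

For $\zeta\in S_\sigma$, compute $JH_N$ along the real axis up to $|\zeta|$, and then along a circular arc. This path lies in $E$, so
$$|F_N(\zeta)|\le C|\zeta|^{1/2}e^{B'|\zeta|}\le C'e^{B|\zeta|}.$$
After division by a constant, (13) holds by (15). ∎

**Remark 5.1.** The same proof applies to all holomorphic functions on any hyperbolic, simply connected Riemann surface spread over $\mathbb C$ that contains $V$ and the origin. One takes for $x$ its Riemann map, replaces Theorem 3.1 by Schwarz's lemma, and omits $w$ and $J$.

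The cut plane $\mathbb C\setminus(-\infty,-1]$ of [LZ] has $\rho=\frac12$ and $\kappa=2$. Its optimal error is therefore
$$\exp\big(-(3M_B(z)+o(1))N^{2/3}\big).$$
As $B\to0$, $M_B(z)$ tends to $\operatorname{Re}z^{1/3}$, and we recover the familiar saddle point estimate for the conformal mapping method.

### 5.3. Example 3

We return to $\Sigma=\mathbb Z$, with the upper half-plane as free sector. After a rotation, this is the case $\rho=1$ of Theorem 5.1. The formulas of §4.4 give
$$g(\zeta)\sim2my_0\operatorname{Im}(-1/\zeta),\qquad\text{so}\qquad\kappa=m\tan\frac\pi{2m}.$$
The error for the Borel sum is
$$\exp\big(-(2M_B(z)+o(1))\sqrt{\kappa N}\,\big).$$
Table 1 compares three kinds of information on $F$. The first two rows use Remark 5.1, with the elementary and modular maps of [CD1, CD2].

| Information on $F$ | Conformal radius | $\kappa$ | Error on the $k$-th Stokes constant |
|---|---|---|---|
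| Holomorphic on the plane cut along $\pm[1,\infty)$ | $2$ | $1$ | — |
| Holomorphic on $X$ | $8/\pi\approx2.546$ | $\pi/2$ | — |
| Local monodromy of degree $2$ | $\Gamma(\frac14)^4/\big(8\pi\Gamma(\frac34)^4\big)\approx3.049$ | $2$ | $(1+k^{-2})^{-N+o(N)}$ |

*Table 1. The conformal radius is $1/|x'(0)|$. In the first two rows the singular points lie on the boundary of the disc. The rates in the last row are optimal for simple resurgent series.*
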